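\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ol}{\overline}
\newcommand{\tmax}{t\text{-}\mathrm{max}}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}

\title{A characterization of weakly Krull graded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a domain graded by an arbitrary torsion-free monoid. We give necessary and sufficient conditions on the homogeneous elements for $R$ to be weakly Krull. This extends the theorems of Fadinger and Windisch and of Chang, Fadinger and Windisch from monoid algebras to all graded domains. The main step is a criterion for twisted group algebras in terms of roots of homogeneous units. We also characterize the graded domains, and in particular the monoid algebras, of finite $t$-character. As applications, we determine when a graded domain is generalized Krull, Krull, factorial or weakly factorial.
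\end{abstract}

\maketitle

\section{Introduction}

A basic problem on graded domains is to decide how much of their multiplicative ideal theory can be read off from the homogeneous elements. For a monoid algebra $D[S]$ this asks for a description in terms of the domain $D$ and the monoid $S$, and many answers are collected in Gilmer's book \cite{Gil84}. A model is Chouinard's theorem \cite{Chou81}: $D[S]$ is Krull if and only if $D$ and $S$ are Krull and the quotient group $G$ of $S$ satisfies the ascending chain condition (ACC) on cyclic subgroups.

Weakly Krull domains go back to Anderson, Mott and Zafrullah \cite{AMZ92}. They include the Krull domains and the one-dimensional noetherian domains. In 2009, Chang \cite{Chang09} asked which monoid algebras are weakly Krull. Assuming the ACC on cyclic subgroups of $G$, Fadinger and Windisch \cite[Theorem 3.7]{FW} proved that $D[S]$ is weakly Krull if and only if $D$ and $S$ are weakly Krull and their height-one primes extend to height-one primes of $D[S]$. In 2022, Chang, Fadinger and Windisch \cite{CFW} removed the assumption, using the results of Chang and Oh \cite{CO19} on group algebras. Their conditions are that $D$ is a weakly Krull UMT-domain, that $S$ is a weakly Krull UMT-monoid, and that $G$ is of type $(0,0,\ldots)$, except at $p$ in characteristic $p>0$ (see Remark \ref{rem:type} for the meaning of the last condition).

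Less is known for a general graded domain $R$. Inverting the monoid $H$ of its non-zero homogeneous elements gives a twisted group algebra $A$ over a field. D.D. Anderson and D.F. Anderson \cite[Theorem 5.8]{AA82} proved that $R$ is Krull if and only if it is graded Krull and $A$ is Krull. The ACC on cyclic subgroups of $G$ is sufficient for $A$ to be factorial, but it is not necessary (cf.\ \cite{CO20}), and we know of no earlier criterion for $A$ to be Krull or weakly Krull. Indeed, neither of the two special conditions in \cite{CFW} remains necessary for graded domains. A weakly Krull graded domain need not be a UMT-domain (Example \ref{ex:sharp}), and every countable torsion-free abelian group has a factorial twisted group algebra over $\Q$ (Example \ref{ex:twist}).

In Section 3 we characterize the weakly Krull graded domains, with no restriction on the torsion-free grading monoid, the homogeneous components or the characteristic (Theorem \ref{thm:main}). Namely, $R$ is weakly Krull if and only if $H$ is weakly Krull and every homogeneous fraction $u$ of non-zero degree has two properties. First, for each minimal non-zero homogeneous prime $P$, it is a root of a polynomial over $R$ with a coefficient outside $P$. Second, it is an $n$-th power for only finitely many $n$ not divisible by the characteristic. A domain is weakly Krull if and only if it has finite $t$-character and $t$-dimension at most one, and we go on to drop the restriction on the $t$-dimension: Theorem \ref{thm:tchar} characterizes all graded domains of finite $t$-character.

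In Section 4 we deduce criteria for a graded domain to be generalized Krull, Krull, factorial or weakly factorial. We then specialize to twisted monoid algebras, which gives back the theorems of \cite{FW} and \cite{CFW}. Finally we determine the monoid algebras of finite $t$-character, extending the result of \cite{CO19} on group algebras.

\section{Preliminaries}

All monoids are commutative and cancellative and have an identity. Grading monoids are written additively. For a monoid $M$ we denote by $\mathsf q(M)$ its quotient group and by $\X(M)$ the set of its minimal non-empty prime ideals. For a domain $M$ we denote by $\mathsf q(M)$ its quotient field and by $\X(M)$ the set of its height-one primes. In both cases $M$ is \emph{weakly Krull} if $M=\bigcap_{P\in\X(M)}M_P$ and each (non-zero) element lies in only finitely many $P\in\X(M)$. An empty intersection is understood to be $\mathsf q(M)$. If in addition all these $M_P$ are valuation (resp.\ discrete valuation) monoids or domains, then $M$ is \emph{generalized Krull} (resp.\ \emph{Krull}). We call $M$ \emph{weakly factorial} if each (non-zero) non-unit is a product of primary elements. Equivalently, $M$ is weakly Krull with trivial $t$-class group, that is, $M$ is weakly Krull and the map
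\begin{equation}\label{eq:wf}
\mathsf q(M)^\times\longrightarrow\bigoplus_{P\in\X(M)}\mathsf q(M)^\times/M_P^\times
\end{equation}
is onto.

For $J\subseteq M$ put $(M:J)=\{z\in\mathsf q(M)\mid zJ\subseteq M\}$. A subset $I\subseteq M$ satisfies $I_t=M$ if and only if $(M:J)=M$ for some finite non-empty $J\subseteq I$. The \emph{maximal $t$-ideals} are the maximal ones among the non-empty (for domains, non-zero) ideals $I$ with $I_t\neq M$. They are prime, every such $I$ is contained in one of them, and their set is denoted by $\tmax(M)$. Every $P\in\X(M)$ satisfies $P_t=P$. We say that $M$ has \emph{finite $t$-character} if each (non-zero) element lies in only finitely many maximal $t$-ideals. See \cite{HK98} for these facts.

Throughout, $R=\bigoplus_{s\in S}R_s$ is a domain graded by a torsion-free monoid $S$. Without loss of generality, $R_s\neq0$ for all $s\in S$. We fix a total order on the group $G=\mathsf q(S)$ that is compatible with addition, and we denote by
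\begin{itemize}
\item $H$ the monoid of non-zero homogeneous elements of $R$,
\item $E=\mathsf q(H)$ the group of homogeneous fractions, so that $E\cap R=H$,
\item $A=H^{-1}R=\bigoplus_{g\in G}A_g$ the homogeneous quotient field,
\item $K$ the field $A_0$, and $\ol K$ an algebraic closure of $K$,
\item $\X_h(R)$ the set of minimal non-zero homogeneous prime ideals of $R$.
\end{itemize}
Since $G$ is ordered, primality of a homogeneous ideal can be tested on homogeneous elements. In particular, the homogeneous elements of a prime ideal $P$ generate a prime ideal $P^*\subseteq P$.

The domain $A$ is a \emph{graded field}, meaning that its non-zero homogeneous elements are units. Equivalently, it is a commutative twisted group algebra of $G$ over $K$. We have $A^\times=E$. For a field $K\subseteq L\subseteq\ol K$, the ring $A^L=L\otimes_KA$ is again a graded field, with unit group $E^L=L^\times E$. If $L=\ol K$, we write $\ol A$ and $\ol E$.

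Let $\mathcal F$ be the directed set of finitely generated subgroups of $G$. For $F\in\mathcal F$ put $A(F)=\bigoplus_{g\in F}A_g$. If the degrees of $y_1,\ldots,y_r\in E$ form a basis of $F$, then $A(F)=K[y_1^{\pm1},\ldots,y_r^{\pm1}]$ is a Laurent polynomial ring and hence factorial. The ring $A$ is the union of the $A(F)$ and is a free module over each of them.

We call $n\in\N=\{1,2,\ldots\}$ \emph{tame} if it is not divisible by the characteristic. In characteristic zero every $n$ is tame. For $u\in E^L$ put
\[
\mathsf N_L(u)=\{n\in\N\mid u=v^n\text{ for some }v\in E^L\},\qquad
\mathsf T_L(u)=\{n\in\mathsf N_L(u)\mid n\text{ is tame}\}.
\]
We omit the index if $L=K$. In an abelian group, an element that is an $m$-th and an $n$-th power is an $\operatorname{lcm}(m,n)$-th power. Hence, if one of these sets is infinite, then the number of divisors is unbounded on it.

The next two lemmas are standard, and we include the short proofs.

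\begin{lemma}\label{lem:content}
Let $B$ be a graded subring of a $G$-graded domain $C$ and let $z\in C$. Then the radical of $(B:_Bz)=\{b\in B\mid bz\in B\}$ is homogeneous. In particular, if $P$ is a homogeneous prime of $R$ and $\p=P\cap H$, then
\[
A\cap R_P=(H\setminus\p)^{-1}R\qquad\text{and}\qquad E\cap R_P=H_\p.
\]
\end{lemma}

\begin{proof}
Let $0\neq b\in(B:_Bz)$ have highest homogeneous component $b'$, and let $k$ be the number of components of $z$ outside $B$. We show that $b'^kz\in B$ by induction on $k$. If $k\geq1$, let $z'$ be the highest of these components. Comparing highest terms in the graded module $C/B$ gives $b'z'\in B$, so the induction hypothesis applies to $b'z$.

If $b$ only lies in the radical, we apply this to a power of $b$ and find that $b'$, and hence $b-b'$, lies in the radical. Thus the radical is homogeneous. Finally, if $z\in A\cap R_P$, then the radical of $(R:_Rz)$ is not contained in $P$, so it meets $H\setminus\p$.
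\end{proof}

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item The map $P\mapsto P\cap H$ is a bijection $\X_h(R)\to\X(H)$.
\item $\X(R)$ consists of the ideals $Q\cap R$ with $Q\in\X(A)$ and of those $P\in\X_h(R)$ that have height one.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The map $P\mapsto P\cap H$ is an order embedding of the set of non-zero homogeneous primes of $R$ into the set of non-empty primes of $H$. So it suffices to show that each non-empty prime $\p$ of $H$ contains a member of the image. Let $a\in\p$. Since $aR\cap H=aH\subseteq\p$, some prime $P$ of $R$ contains $a$ and is disjoint from $H\setminus\p$. Then $a\in P^*\cap H\subseteq\p$.

2. The primes disjoint from $H$ correspond to the primes of $A$. If $P\in\X(R)$ meets $H$, then $0\neq P^*\subseteq P$, so $P=P^*\in\X_h(R)$.
\end{proof}

\section{Main Result}

We first study the height-one primes of graded fields. For a non-zero element $f$ of a domain $B$, let $\omega_B(f)\in\N_0\cup\{\infty\}$ be the number of height-one primes of $B$ containing $f$. Every graded field is its own homogeneous quotient field, so all statements about $A$ also apply to $A(F)$ and $A^L$.

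\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A non-zero prime $Q$ of $A$ has height one if and only if $Q\cap A(F)$ has height at most one for all $F\in\mathcal F$. Every prime minimal over a non-zero principal ideal of $A$ has height one.
\item Let $0\neq f\in A(F)$. Contraction maps the height-one primes of $A$ containing $f$ onto those of $A(F)$ containing $f$, and
\[
\omega_A(f)=\sup\{\omega_{A(F')}(f)\mid F\subseteq F'\in\mathcal F\}.
\]
\item $A=\bigcap_{Q\in\X(A)}A_Q$, and each of these $A_Q$ is a valuation domain.
\item Contraction maps $\X(A^L)$ onto $\X(A)$, with finite fibres if $L/K$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The extension $A(F)\subseteq A$ is free, so it satisfies going-down and contraction does not increase heights. On the other hand, a chain of primes $0\subsetneq Q'\subsetneq Q$ remains strict in $A(F)$ for all large $F$. This gives the equivalence. If $Q$ is minimal over $fA\neq0$ and $f\in A(F)$, then $Q\cap A(F)$ is minimal over $fA(F)$ by going-down, so it has height one. Hence no such chain exists.

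2. If $\pi$ is a prime factor of $f$ in $A(F)$, then $\pi A\neq A$. By part 1, a minimal prime over $\pi A$ has height one and contracts to $\pi A(F)$. The formula follows because finitely many distinct primes of $A$ have distinct contractions to $A(F')$ for large $F'$.

3. Write a non-zero element of $\mathsf q(A)$ as $f/g$ with $f$ and $g$ coprime in some $A(F)$. By part 1, no $Q\in\X(A)$ contains both $f$ and $g$, so $f/g$ or $g/f$ lies in $A_Q$. If $f/g\notin A$, then $g$ lies in some $Q\in\X(A)$, and $f/g\notin A_Q$.

4. The extension $A\subseteq A^L$ is free and integral, so it satisfies going-down, lying-over and incomparability. It is finite if $L/K$ is finite.
\end{proof}

To bound $\omega_A(f)$ we treat binomials and other elements separately. For binomials we use Capelli's theorem \cite[Chapter VI, Theorem 9.1]{Lang} in the following form. If $-1$ is a square in a field $L$, $\ell$ is a prime and $b\in L$ is not an $\ell$-th power in $L$, then $Y^{\ell^k}-b$ is irreducible over $L$ for all $k$.

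\begin{lemma}\label{lem:capelli}
Let $L$ be a field in which $-1$ is a square, let $c\in L^\times$ and let $n\in\N$. Let $m$ be the largest tame divisor of $n$ such that $c$ is an $m$-th power in $L$. Then $Y^n-c$ has at most $m$ distinct monic irreducible factors over $L$.
\end{lemma}

\begin{proof}
These factors correspond to the orbits of $\Aut(\ol L/L)$ on the roots. In characteristic $p>0$, the $p$-th power map is an equivariant bijection of $\ol L$, so we may assume that $n$ is tame. It then suffices to show that $n/m$ divides $[L(\alpha):L]$ for every root $\alpha$.

Let $\ell$ be a prime divisor of $n/m$, and let $\ell^k$ and $\ell^j$ be the exact powers of $\ell$ dividing $n$ and $m$. Thus $j<k$. By the maximality of $m$, the element $c$ is not an $\ell^{j+1}$-th power in $L$. Let $L'$ be obtained from $L$ by adjoining the $\ell$-th roots of unity, so that $e=[L':L]<\ell$. Then $c$ is not an $\ell^{j+1}$-th power in $L'$ either. Otherwise its norm $c^e$, and hence $c$, would be one in $L$.

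Put $\beta_s=\alpha^{n/\ell^s}$ for $0\leq s\leq k$, and let $s$ be maximal with $\beta_s\in L'$. Since $\beta_s^{\ell^s}=c$, we have $s\leq j<k$. As $L'$ contains the $\ell$-th roots of unity but not $\beta_{s+1}$, the element $\beta_s$ is not an $\ell$-th power in $L'$. By Capelli's theorem, $[L'(\beta_k):L']=\ell^{k-s}$. Hence $\ell^{k-j}$ divides $[L'(\alpha):L]$. Since $[L'(\alpha):L(\alpha)]<\ell$, it divides $[L(\alpha):L]$.
\end{proof}

\begin{lemma}\label{lem:binomial}
Let $u\in E$ have non-zero degree.
\begin{enumerate}
\item If $\mathsf T(u)$ is infinite, then $\omega_A(1-u)=\infty$.
\item If $-1$ is a square in $K$, then $\omega_A(1-u)\leq\sup\mathsf T(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $u=v^n$ with $v\in E$, then
\begin{equation}\label{eq:cyclo}
u-1=\prod_{d\mid n}\Phi_d(v),
\end{equation}
where $\Phi_d$ is the $d$-th cyclotomic polynomial. No factor is homogeneous, so none is a unit. If $n$ is tame, then $Y^n-1$ is separable and the factors are pairwise comaximal. Thus $\omega_A(1-u)$ is at least the number of divisors of any $n\in\mathsf T(u)$.

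2. Let $F\in\mathcal F$ contain $\deg u$. We can write $A(F)=K[y_1^{\pm1},\ldots,y_r^{\pm1}]$ in such a way that $u=y_1^n/c$ with $n\in\N$ and $c\in K^\times$. Then $\omega_{A(F)}(1-u)$ is the number of distinct monic irreducible factors of $Y^n-c$. By Lemma \ref{lem:capelli}, it is at most some tame divisor $m$ of $n$ with $c=b^m$, $b\in K$. Since $u=(y_1^{n/m}/b)^m$, we have $m\in\mathsf T(u)$. Now apply Lemma \ref{lem:basic}.2.
\end{proof}

The next lemma is a form of the classical finiteness theorem of Ritt \cite{Ritt} and Gourin \cite{Gourin}. A much more general statement is \cite[Theorem 1.1]{BGH}. We give the well-known argument by Kummer theory, which works in every characteristic.

\begin{lemma}\label{lem:ritt}
Suppose that $K$ is algebraically closed. Let $F\in\mathcal F$, and let $\pi$ be a prime element of $A(F)$ that divides no element $1-u$ with $u\in E\cap A(F)$ of non-zero degree. Then $\omega_A(\pi)<\infty$.
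\end{lemma}

\begin{proof}
Let $M$ be the quotient field of $A(F)/(\pi)$. The group $\Lambda=M^\times/K^\times$, which we write additively, embeds in the divisor group of a normal projective model of $M/K$. So it is free abelian. Reduction modulo $\pi$ induces a homomorphism
\[
\varphi\colon F\cong(E\cap A(F))/K^\times\longrightarrow\Lambda,
\]
which is injective by the assumption on $\pi$. Since $\varphi(F)$ lies in a finitely generated direct summand of $\Lambda$, the torsion subgroup of $\Lambda/\varphi(F)$ has finite order $m$. By Lemma \ref{lem:basic}.2, it suffices to show that $\omega_{A(F')}(\pi)\leq m$ whenever $F\subseteq F'\in\mathcal F$.

By the elementary divisor theorem, we can write $A(F')=K[y_1^{\pm1},\ldots,y_{r'}^{\pm1}]$ and $A(F)=K[x_1^{\pm1},\ldots,x_r^{\pm1}]$ with $r\leq r'$ and $x_i=y_i^{d_i}$, $d_i\in\N$. The variables $y_i$ with $i>r$ do not affect the factorization of $\pi$, so assume that $r=r'$. Let $\xi_i\in M$ be the image of $x_i$. The height-one primes of $A(F')$ containing $\pi$ lie over $\pi A(F)$. Hence their number is at most the number of primes of the fibre
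\[
M[Y_1,\ldots,Y_r]/(Y_1^{d_1}-\xi_1,\ldots,Y_r^{d_r}-\xi_r).
\]
This is the number of orbits of $\Aut(\ol M/M)$ on the solutions in $\ol M{}^r$ of the system $Y_i^{d_i}=\xi_i$. It does not decrease if all $d_i$ are replaced by a common multiple, and it does not change if this multiple is replaced by its largest tame divisor $n$.

The system $Y_i^n=\xi_i$ has $n^r$ solutions, and they all generate the same Kummer extension of $M$. Its degree, which is the size of each orbit, equals the order of the subgroup of $M^\times/(M^\times)^n=\Lambda/n\Lambda$ generated by the $\xi_i$. Therefore the number of orbits is the order of the kernel of $F/nF\to\Lambda/n\Lambda$. By the snake lemma, this kernel is isomorphic to the $n$-torsion subgroup of $\Lambda/\varphi(F)$, so its order is at most $m$.
\end{proof}

It follows that every failure of finite character is caused by a binomial over a finite extension of $K$.

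\begin{lemma}\label{lem:witness}
Let $\mathcal Q\subseteq\X(A)$ be an infinite set of primes with non-zero intersection. Then there are a finite extension $L/K$, an element $u\in E^L$ of non-zero degree and a prime $\ol Q\in\X(\ol A)$ such that $\mathsf T_L(u)$ is infinite, $1-u\in\ol Q$ and $\ol Q\cap A\in\mathcal Q$.
\end{lemma}

\begin{proof}
For each $Q\in\mathcal Q$ choose $\ol Q\in\X(\ol A)$ lying over $Q$. Take a non-zero element of the intersection and factor it in some $\ol A(F)$. One of its prime factors $\pi$ lies in infinitely many of the chosen $\ol Q$. By Lemma \ref{lem:ritt}, $\pi$ divides $1-u$ for some $u\in\ol E$ of non-zero degree. Choose a finite extension $L/K$ such that $u\in E^L$ and $-1$ is a square in $L$. The height-one primes $\ol Q\cap A^L$ are distinct, because their contractions to $A$ are distinct, and infinitely many of them contain $1-u$. By Lemma \ref{lem:binomial}.2, $\mathsf T_L(u)$ is infinite.
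\end{proof}

We can now settle the case of graded fields.

\begin{proposition}\label{prop:field}
\begin{enumerate}
\item $A$ is weakly Krull if and only if $\mathsf T(u)$ is finite for all $u\in E$ of non-zero degree. In this case $A$ is generalized Krull and weakly factorial.
\item $A$ is Krull if and only if $\mathsf N(u)$ is finite for all $u\in E$ of non-zero degree. In this case $A$ is factorial.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The condition is necessary by Lemma \ref{lem:binomial}.1. Suppose that it holds, and let $L/K$ have finite degree $d$. The norm of the free $A$-algebra $A^L$ sends $cx$, with $c\in L^\times$ and $x\in E$, to $N_{L/K}(c)x^d$. So it restricts to a homomorphism $\nu\colon E^L\to E$ that multiplies degrees by $d$. Hence $\mathsf T_L(u)\subseteq\mathsf T(\nu(u))$ is finite for all $u\in E^L$ of non-zero degree. By Lemma \ref{lem:witness}, $\omega_A(f)<\infty$ for all $f\neq0$, and by Lemma \ref{lem:basic}.3, $A$ is generalized Krull.

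Given a non-zero non-unit $f$, choose $F$ with $f\in A(F)$ and $\omega_{A(F)}(f)=\omega_A(f)$. By Lemma \ref{lem:basic}.2, each prime factor $\pi$ of $f$ in $A(F)$ lies in exactly one $Q\in\X(A)$. Thus $\pi A=\pi A_Q\cap A$ is primary, and $A$ is weakly factorial.

2. In a Krull domain, a fixed non-zero element is not a product of arbitrarily many non-units. So the condition is necessary by \eqref{eq:cyclo}. Suppose that it holds. By the proof of part 1, it suffices to factor into prime elements each $\pi\in A$ with $\omega_A(\pi)=1$. Whenever $\pi\in A(F)$, we have $\pi=w\rho^e$ with $w\in E$ and a prime element $\rho$ of $A(F)$. For $f\neq0$ let $\delta(f)\in E$ be the quotient of the highest and the lowest component of $f$. Then $\delta(\pi)=\delta(\rho)^e$, and $\delta(\pi)$ has non-zero degree. So $e$ lies in the finite set $\mathsf N(\delta(\pi))$. Choose $F$ with $e$ maximal. Then $\rho$ remains prime in $A(F')$ for all $F'\supseteq F$, and therefore in $A$.
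\end{proof}

We turn to the homogeneous primes of $R$. The following notion will take the place of the UMT conditions of \cite{FW,CFW}.

\begin{definition}\label{def:alg}
Let $P$ be a homogeneous prime of $R$. An element $u\in\ol E$ is \emph{algebraic at $P$} if it is a root of a polynomial in $R[Y]\setminus P[Y]$.
\end{definition}

Put $\kappa(P)=R_P/PR_P$. The ring $R[u]\otimes_R\kappa(P)$ is finite-dimensional over $\kappa(P)$ if $u$ is algebraic at $P$, and it is the polynomial ring $\kappa(P)[Y]$ otherwise. So $u$ is algebraic at $P$ if and only if only finitely many primes of $R[u]$ lie over $P$.

\begin{proposition}\label{prop:alg}
Let $P$ be a homogeneous prime of $R$.
\begin{enumerate}
\item Let $u\in\ol E$ have non-zero degree and let $\ol Q\in\X(\ol A)$ contain $1-u$. Then $\ol Q\cap R\subseteq P$ if and only if $u$ is not algebraic at $P$.
\item Suppose that $P\in\X_h(R)$. Then $P$ has height one if and only if every $u\in E$ of non-zero degree is algebraic at $P$.
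\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use the following observation.

\smallskip
\noindent\textbf{Claim:} If $u_1,\ldots,u_k\in\ol E$ have non-zero degrees and are algebraic at $P$, then no prime of $B=R[u_1,\ldots,u_k]$ lying over $P$ contains $1+u_1+\cdots+u_k$.

\smallskip
Indeed, $B\otimes_R\kappa(P)$ is finite-dimensional, so there are no strict inclusions between primes of $B$ lying over $P$. The ring $B$ is graded. If $N$ lies over $P$, then so does $N^*$, because $P$ is homogeneous. Hence $N=N^*$ is homogeneous, and it cannot contain an element whose component of degree zero is $1$. This proves the Claim.

\smallskip
1. ``$\Rightarrow$'' Since $R[u]/(\ol Q\cap R[u])=R/(\ol Q\cap R)$, some prime of $R[u]$ lying over $P$ contains $1-u$. By the Claim, $-u$ is not algebraic at $P$, so neither is $u$.

``$\Leftarrow$'' Let $f\in\ol Q\cap R$, and choose $F\in\mathcal F$ with $f,u\in\ol A(F)$. Since $\ol K$ is algebraically closed, we can write $\ol A(F)=\ol K[y_1^{\pm1},\ldots,y_r^{\pm1}]$ with $u=y_1^n$, $n\in\N$. The prime factors of $1-u$ are the elements $1-\zeta y_1$ with $\zeta^n=1$. Thus the height-one prime $\ol Q\cap\ol A(F)$ is generated by $1-v$ for some $v\in\ol E$ with $v^n=u$.

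Write $f=(1-v)z$ with $z\in\ol A$. By Lemma \ref{lem:content}, the radical of $(R[v]:_{R[v]}z)$ is homogeneous. It contains $1-v$ and therefore $1$, so $z\in R[v]$. As $R[v]$ is integral over $R[u]$, infinitely many of its primes lie over $P$, so $v$ is not algebraic at $P$. This means that the kernel of $R[Y]\to R[v]$ is contained in $P[Y]$. Hence $R\to R/P$ extends to a homomorphism $R[v]\to R/P$ with $v\mapsto1$. It sends $f=(1-v)z$ to zero, so $f\in P$.

\smallskip
2. ``$\Rightarrow$'' Suppose that $u\in E$ has non-zero degree and is not algebraic at $P$. Choose $\ol Q\in\X(\ol A)$ containing $1-u$. Then $\ol Q\cap R$ is non-zero, is disjoint from $H$, and is contained in $P$ by part 1. So $P$ has height at least two.

``$\Leftarrow$'' Suppose that $Q$ is a prime with $0\subsetneq Q\subsetneq P$. By the minimality of $P$ we have $Q^*=0$, so $R\to R/Q$ extends to a homomorphism $\psi\colon A\to\mathsf q(R/Q)$. Choose a valuation overring $V$ of $R/Q$ with centre $P/Q$. Let $0\neq f\in Q$, and number the non-zero homogeneous components $f_0,\ldots,f_k$ of $f$ so that $\psi(f_0)$ has the least value. The elements $u_i=f_i/f_0$, $1\leq i\leq k$, have non-zero degrees, and $\psi$ maps $B=R[u_1,\ldots,u_k]$ into $V$. The preimage in $B$ of the maximal ideal of $V$ lies over $P$ and contains $f/f_0=1+u_1+\cdots+u_k$. This contradicts the Claim.
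\end{proof}

Combining the two propositions gives our main result.

\begin{theorem}\label{thm:main}
Let $R$ be a domain graded by a torsion-free monoid, let $H$ be the monoid of its non-zero homogeneous elements, and let $E=\mathsf q(H)$. Then $R$ is weakly Krull if and only if the following conditions hold.
\begin{enumerate}
\item[(W1)] $H$ is a weakly Krull monoid.
\item[(W2)] For every $P\in\X_h(R)$, every $u\in E$ of non-zero degree is a root of a polynomial in $R[Y]\setminus P[Y]$.
\item[(W3)] Every $u\in E$ of non-zero degree is an $n$-th power in $E$ for only finitely many $n\in\N$ not divisible by the characteristic of $R$.
\end{enumerate}
In this case $\X(R)=\X_h(R)\cup\{Q\cap R\mid Q\in\X(A)\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:spec}.2 and Proposition \ref{prop:alg}.2, the stated description of $\X(R)$ is equivalent to (W2).

``$\Rightarrow$'' For (W2) we argue as in \cite[Proposition 3.5]{FW}. Let $P\in\X_h(R)$ and $a\in P\cap H$, and let $P_1,\ldots,P_n$ be the height-one primes containing $a$. They are homogeneous by Lemma \ref{lem:spec}.2. Since $aR=\bigcap_{i}(aR_{P_i}\cap R)$, we have $P\supseteq\sqrt{aR}=\bigcap_iP_i$. So $P$ contains some $P_i$, and by minimality $P=P_i$ has height one. This proves (W2).

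By Lemma \ref{lem:spec}.1, each element of $H$ now lies in only finitely many $\p\in\X(H)$. An element of $\bigcap_{\p\in\X(H)}H_\p$ lies in $A$ and in $R_P$ for all $P\in\X_h(R)$. Hence it lies in every localization of $R$ at a height-one prime, and so in $R\cap E=H$. This proves (W1). Finally, $\omega_A(f)<\infty$ for all non-zero $f\in A$, so (W3) follows from Lemma \ref{lem:binomial}.1.

``$\Leftarrow$'' Let $0\neq f\in R$. By (W3) and Proposition \ref{prop:field}.1, $f$ lies in only finitely many $Q\in\X(A)$. A homogeneous prime containing $f$ contains all components of $f$, so by (W1) and Lemma \ref{lem:spec}.1, $f$ lies in only finitely many $P\in\X_h(R)$. Thus $\omega_R(f)<\infty$.

Let $z\in\bigcap_{P\in\X(R)}R_P$. Since $R_{Q\cap R}=A_Q$ for $Q\in\X(A)$, Lemma \ref{lem:basic}.3 gives $z\in A$. By (W2), $z\in R_P$ for all $P\in\X_h(R)$. By Lemma \ref{lem:content}, every non-zero component of $z$ therefore lies in $\bigcap_{\p\in\X(H)}H_\p=H$. So $z\in R$.
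\end{proof}

The same tools decide finite $t$-character in arbitrary $t$-dimension. We need the following description of the maximal $t$-ideals, which is essentially known; compare \cite[Lemma 1.2]{AC05} and \cite{CS18}.

\begin{lemma}\label{lem:tmax}
The maximal $t$-ideals of $R$ are the ideals $\p R$ with $\p\in\tmax(H)$ and those ideals $Q\cap R$ with $Q\in\X(A)$ that are contained in no such $\p R$. Moreover, $\p R\cap H=\p$ for all $\p\in\tmax(H)$.
\end{lemma}

\begin{proof}
For $J\subseteq R$ let $c(J)\subseteq H$ be the set of non-zero components of the elements of $J$. For finite non-empty $J\subseteq R\setminus\{0\}$ we have
\begin{equation}\label{eq:dense}
(R:J)=R\quad\Longleftrightarrow\quad(R:J)\subseteq A\ \text{ and }\ (H:c(J))=H.
\end{equation}
The forward implication is clear. For the converse, let $z\in(R:J)\subseteq A$. By Lemma \ref{lem:content}, $c(J)^mz\subseteq R$ for some $m$. Applying $(H:c(J))=H$ repeatedly shows that every non-zero component of $z$ lies in $H$. From \eqref{eq:dense} we see that a non-empty subset $I\subseteq H$ satisfies $I_t=H$ if and only if $(IR)_t=R$.

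Let $M\in\tmax(R)$. If $c(M)_t\neq H$, then $M\subseteq\p R$ for some $\p\in\tmax(H)$, and equality holds because $(\p R)_t\neq R$. Suppose instead that $c(M)_t=H$. Then $(H:c(J))=H$ for all large finite $J\subseteq M$, so by \eqref{eq:dense} no finite $J\subseteq M\setminus\{0\}$ satisfies $(R:J)\subseteq A$. In particular $M\cap H=\emptyset$. If $MA$ had height at least two, then by Lemma \ref{lem:basic}.1 it would contain two coprime elements of some $A(F)$. Clearing denominators would give $f,g\in M$ lying in no common height-one prime of $A$, and then $(R:\{f,g\})\subseteq A$ by Lemma \ref{lem:basic}.3. Hence $MA\in\X(A)$. Thus every maximal $t$-ideal is of one of the two stated kinds.

Let $\p\in\tmax(H)$ and choose $M\in\tmax(R)$ containing $\p R$. Since $(M\cap H)_t\neq H$, we have $M\cap H=\p$. As $M$ meets $H$, it is homogeneous, so $M=\p R$. Finally, a height-one prime $Q\cap R$ contained in no $\p R$ lies in a maximal $t$-ideal of the second kind. That ideal has height one, so the two are equal.
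\end{proof}

\begin{theorem}\label{thm:tchar}
A domain $R$ graded by a torsion-free monoid has finite $t$-character if and only if the following conditions hold.
\begin{enumerate}
\item[(T1)] $H$ has finite $t$-character.
\item[(T2)] If $L/K$ is a finite extension, and $u\in E^L$ has non-zero degree and is algebraic at $\p R$ for all $\p\in\tmax(H)$, then $\mathsf T_L(u)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
``$\Rightarrow$'' Condition (T1) follows from Lemma \ref{lem:tmax}. Let $L$ and $u$ be as in (T2), and suppose that $\mathsf T_L(u)$ is infinite. By Lemma \ref{lem:binomial}.1, infinitely many $Q'\in\X(A^L)$ contain $1-u$. By Lemma \ref{lem:basic}.4, each of them is contracted from $\X(\ol A)$, and they have infinitely many distinct contractions to $R$. By Proposition \ref{prop:alg}.1 and Lemma \ref{lem:tmax}, these contractions are maximal $t$-ideals. They all contain $(1-u)A^L\cap R$, which is non-zero because $A^L$ is integral over $A$. This is a contradiction.

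``$\Leftarrow$'' By (T1), a non-zero $f\in R$ lies in only finitely many $\p R$ with $\p\in\tmax(H)$. Suppose that the set
\[
\mathcal Q=\{Q\in\X(A)\mid f\in Q,\ Q\cap R\in\tmax(R)\}
\]
is infinite, and take $L$, $u$ and $\ol Q$ from Lemma \ref{lem:witness}. Then $\ol Q\cap R$ is contained in no $\p R$, so $u$ is algebraic at every $\p R$ by Proposition \ref{prop:alg}.1. Since $\mathsf T_L(u)$ is infinite, this contradicts (T2).
\end{proof}

We close the section by showing that in Theorem \ref{thm:main} the degree zero must be excluded from (W2), and that the grading must be torsion-free. Recall that a domain $D$ is a UMT-domain if and only if $D_P$ has Pr\"ufer integral closure for all $P\in\tmax(D)$ \cite[Theorem 1.5]{FGH98}. By \cite{GH75}, this means that
\begin{equation}\label{eq:umt}
\text{for all $P\in\tmax(D)$, each $c\in\mathsf q(D)$ is a root of a polynomial in $D[Y]\setminus P[Y]$.}
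\end{equation}

\begin{example}\label{ex:sharp}
1. Consider the well-known domain $R=\Q+X\R[X]$, graded by $\N_0$. The non-units form the only non-empty prime of $H$, and $E=\R^\times X^{\Z}$. If $u\in E$ has non-zero degree, then $u\in R$ or $u^{-1}\in R$, and each $n\in\mathsf N(u)$ divides $\deg u$. So (W1)--(W3) hold and $R$ is weakly Krull. But a transcendental real number is not algebraic at $X\R[X]$. In particular, $R$ is not a UMT-domain.

2. The one-dimensional domain $R=\Z[\sqrt\ell\mid\ell\text{ prime}]$ is graded by the torsion group $\Q_{>0}/\Q_{>0}^2$. Here $H=\{\pm\sqrt n\mid n\in\N\}$ is factorial with unit group $\{\pm1\}$, so (W1)--(W3) hold. However, $R=\bigotimes_\ell\Z[\sqrt\ell]$, so a homomorphism $R\to\ol{\mathbb F}_3$ can send each $\sqrt\ell$ with $\ell\equiv1\pmod3$ to $1$ or $-1$ independently. Thus $3$ lies in infinitely many height-one primes, and $R$ is not weakly Krull.
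\end{example}

\section{Applications}

We first apply Theorem \ref{thm:main} to the classical subclasses of weakly Krull domains.

\begin{lemma}\label{lem:comp}
Let $P\in\X_h(R)$ and $\p=P\cap H$. Suppose that $u\in H_\p$ or $u^{-1}\in H_\p$ for all $u\in E$ of non-zero degree. Then all these $u$ are algebraic at $P$, and $\mathsf q(R)^\times=ER_P^\times$.
\end{lemma}

\begin{proof}
Each such $u$ is a root of a linear polynomial outside $P[Y]$. A non-zero $f\in R$ has a component $f_0$ that divides all other non-zero components in $H_\p$. Then $hf/f_0\in R$ for some $h\in H\setminus\p$. This element has $h$ as a component, so it is not in $P$. Hence $f/f_0\in R_P^\times$.
\end{proof}

For Krull and factorial domains, the reduction to $H$ and $A$ in the next result is due to Anderson and Anderson \cite{AA82}. What we add in those cases is the criterion for $A$.

\begin{proposition}\label{prop:krull}
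Let $R$ be a domain graded by a torsion-free monoid.
\begin{enumerate}
\item $R$ is generalized Krull if and only if $H$ is generalized Krull and {\rm(W3)} holds.
\item $R$ is Krull (resp.\ factorial) if and only if $H$ is Krull (resp.\ factorial) and every $u\in E$ of non-zero degree is an $n$-th power in $E$ for only finitely many $n\in\N$.
\item $R$ is weakly factorial if and only if $H$ is weakly factorial, any two elements of $H$ of different degrees have a least common multiple in $H$, and {\rm(W3)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout the proof, $P$ ranges over $\X_h(R)$ and $\p=P\cap H$.

1. and 2. If $R$ is generalized Krull (resp.\ Krull), then (W1) and (W3) hold, and each $H_\p=E\cap R_P$ is a valuation (resp.\ discrete valuation) monoid. If $R$ is Krull, then so is its localization $A$, and Proposition \ref{prop:field}.2 gives the condition on powers.

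Conversely, let $H$ be generalized Krull and assume (W3). By Lemma \ref{lem:comp} and Theorem \ref{thm:main}, $R$ is weakly Krull. By Lemmas \ref{lem:comp} and \ref{lem:content}, the group of divisibility of $R_P$ is order isomorphic to $E/H_\p^\times$. So $R_P$ is a valuation domain, which is discrete if $H_\p$ is. The other localizations at height-one primes are those of $A$, and Proposition \ref{prop:field} applies to them.

If $R$ is factorial, then so is its divisor-closed submonoid $H$. If $H$ is factorial and the condition on powers holds, then $R$ is Krull and $A$ is factorial. The prime elements of $H$ are prime in $R$, so by Nagata's theorem $R$ has the same class group as $A=H^{-1}R$. Thus $R$ is factorial.

3. The condition on least common multiples says that $H\cap u^{-1}H$ is principal for all $u\in E$ of non-zero degree.

``$\Rightarrow$'' Conditions (W1) and (W3) hold by Theorem \ref{thm:main}. An element that is a unit of $A_Q$ for all $Q\in\X(A)$ lies in $A^\times=E$. So \eqref{eq:wf} shows that $E$ maps onto $\bigoplus_P\mathsf q(R)^\times/R_P^\times$. Since $E\cap R_P^\times=H_\p^\times$, the monoid $H$ is weakly factorial. Moreover, given $u\in E$ of non-zero degree, there is $a\in E$ such that $a(1-u)$ is a unit of every $R_P$. Then $a(1-u)\in A\cap\bigcap_PR_P=R$, so $a,au\in H$. If $h,hu\in H$, then $h/a=h(1-u)/(a(1-u))$ lies in $E\cap\bigcap_PR_P=H$. Hence $H\cap u^{-1}H=aH$.

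``$\Leftarrow$'' If $H\cap u^{-1}H=aH$, then $(H:\{a,au\})=H$, so no $\p$ contains both $a$ and $au$. Thus Lemma \ref{lem:comp} applies to every $P$, and $R$ is weakly Krull by Theorem \ref{thm:main}. Consider \eqref{eq:wf} for $R$. The components at the primes coming from $A$ can be prescribed, since $A$ is weakly factorial by Proposition \ref{prop:field}.1. The components at the primes $P$ can then be corrected by an element of $E=A^\times$, since $\mathsf q(R)^\times=ER_P^\times$ and $H$ is weakly factorial. So \eqref{eq:wf} is onto.
\end{proof}

The conditions on powers cannot be expressed in terms of $G$ and $K$ alone, as the following example shows.

\begin{example}\label{ex:twist}
Let $G$ be any countable torsion-free abelian group. Write $G=\Lambda/\Lambda_0$ with $\Lambda$ and $\Lambda_0$ free abelian of countably infinite rank. An isomorphism from $\Lambda_0$ onto the multiplicative group $\Q_{>0}$ induces a ring homomorphism $\Q[\Lambda_0]\to\Q$. Then
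\[
A=\Q[\Lambda]\otimes_{\Q[\Lambda_0]}\Q
\]
is a twisted group algebra of $G$ over $\Q$ with $E\cong\{\pm1\}\times\Lambda$. By Proposition \ref{prop:field}.2, it is factorial. For $G=\Q$ it is integral over $A(\Z)$ and hence a principal ideal domain, whereas the untwisted algebra $\Q[G]$ is not even weakly Krull.
\end{example}

Now let $D$ be a domain, let $S$ be a torsion-free monoid, and let $\gamma\colon S\times S\to D^\times$ be a normalized symmetric $2$-cocycle. The \emph{twisted monoid algebra} $R=D^\gamma[S]$ is the free $D$-module with basis $(X^s)_{s\in S}$ and multiplication $X^sX^t=\gamma(s,t)X^{s+t}$. For $\gamma=1$ it is $D[S]$. Here $K=\mathsf q(D)$ and
\[
H/D^\times\cong\big((D\setminus\{0\})/D^\times\big)\times S.
\]
Localizations and the sets $(M:J)$ in a product of two monoids are computed factorwise. It follows that $H$ is weakly Krull (resp.\ of finite $t$-character) if and only if both $D$ and $S$ are. It also follows that the members of $\X(H)$ (resp.\ $\tmax(H)$) generate exactly the ideals
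\[
P[S]=\bigoplus_{s\in S}PX^s\qquad\text{and}\qquad D[\q]=\bigoplus_{s\in\q}DX^s
\]
with $P\in\X(D)$ and $\q\in\X(S)$ (resp.\ $P\in\tmax(D)$ and $\q\in\tmax(S)$).

Let $E_1\subseteq E$ be the subgroup generated by $D^\times$ and the $X^s$. Then $E^L=L^\times E_1$, and two elements of $E_1$ of the same degree differ by a factor in $D^\times$.

\begin{lemma}\label{lem:monoid}
Let $u=cx$, where $c\in\ol K{}^\times$ and $x\in E_1$ has degree $g$. Let $P$ be a prime of $D$ and let $\q$ be a prime of $S$.
\begin{enumerate}
\item $u$ is algebraic at $P[S]$ if and only if $c$ is a root of a polynomial in $D[Y]\setminus P[Y]$.
\item $u$ is algebraic at $D[\q]$ if and only if $ng\in S_\q$ for some non-zero $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
``$\Rightarrow$'' Let $\sum r_iu^i=0$ with $r_i\in R$ and with $r_j$ outside the homogeneous prime in question. Passing to a suitable homogeneous component of this equation and omitting zero terms, we may assume that $r_i=d_iX^{s_i}$ with $0\neq d_i\in D$, and that all $s_i+ig$ are equal. In case 1 we have $d_j\notin P$, and division by $X^{s_j}x^j$ gives $\sum\varepsilon_id_ic^i=0$ with $\varepsilon_i\in D^\times$. In case 2 we have $s_j\notin\q$. Some index $i\neq j$ occurs in the sum, and $(j-i)g=s_i-s_j\in S_\q$.

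``$\Leftarrow$'' In case 1, $x$ is a unit of $R_{P[S]}$. If $\sum d_ic^i=0$, then $u$ is a root of $\sum d_ix^{-i}Y^i$. In case 2, $R_{D[\q]}$ contains $K$ and $x^n$, so $u$ or $u^{-1}$ is integral over it. In both cases $u$ is a root of a polynomial over the localization that has a unit coefficient, and it remains to clear denominators.
\end{proof}

Following \cite{CFW}, we call $S$ a \emph{UMT-monoid} if the root closure of $S_\q$ is a valuation monoid for all $\q\in\tmax(S)$. This says that for each such $\q$ and each $g\in G$ there is a non-zero $n\in\Z$ with $ng\in S_\q$.

\begin{corollary}\label{cor:twisted}
Let $S\neq\{0\}$. Then $D^\gamma[S]$ is weakly Krull if and only if $D$ is a weakly Krull UMT-domain, $S$ is a weakly Krull UMT-monoid, and {\rm(W3)} holds.
\end{corollary}

\begin{proof}
Condition (W1) says that $D$ and $S$ are weakly Krull. Their maximal $t$-ideals are then the members of $\X(D)$ and $\X(S)$. Since $E_1$ has elements of non-zero degree, Lemma \ref{lem:monoid} and \eqref{eq:umt} translate (W2) into the two UMT conditions.
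\end{proof}

\begin{remark}\label{rem:type}
For $\gamma=1$ we have $E=K^\times\times G$, and (W3) says that each non-zero $g\in G$ lies in $nG$ for only finitely many tame $n$. This holds if $G$ satisfies the ACC on cyclic subgroups, so Theorem \ref{thm:main} and Proposition \ref{prop:alg}.2 give \cite[Theorem 3.7]{FW}. In general, Corollary \ref{cor:twisted} gives the main theorem of \cite{CFW}.

In characteristic $p>0$, the phrase ``of type $(0,0,\ldots)$ except $p$'' has to be understood in the sense just stated. The definition in Section 2.2 of the arXiv version of \cite{CFW} is weaker: it asks that infinitely many primes, rather than almost all, fail to divide $g$. That is not sufficient. If $G\subseteq\Q$ is generated by the numbers $1/\ell$ with $\ell$ prime and $\ell\equiv1\pmod4$, then $G$ satisfies the weaker definition, but $1-X$ lies in infinitely many height-one primes of $K[G]$ by Lemma \ref{lem:binomial}.1.
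\end{remark}

Finally, Theorem \ref{thm:tchar} becomes explicit for monoid algebras. The case $S=G$ of the following result is due to Chang and Oh \cite{CO19}.

\begin{corollary}\label{cor:tchar}
Let $D$ be a domain and let $S$ be a torsion-free monoid with quotient group $G$. Then $D[S]$ has finite $t$-character if and only if
\begin{enumerate}
\item $D$ and $S$ have finite $t$-character, and
\item every non-zero $g\in G$ such that $\Z g\cap S_\q\neq\{0\}$ for all $\q\in\tmax(S)$ lies in $nG$ for only finitely many $n\in\N$ not divisible by the characteristic of $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition 1 is (T1). Let $L/K$ be finite and let $u=cX^g\in E^L$ with $g\neq0$. Then
\[
\mathsf T_L(u)\subseteq\mathsf T(X^g)=\{n\in\N\mid n\text{ is tame and }g\in nG\}.
\]
By Lemma \ref{lem:monoid}, $X^g$ is algebraic at every $P[S]$, and each of $u$ and $X^g$ is algebraic at $D[\q]$ if and only if $\Z g\cap S_\q\neq\{0\}$. So it suffices to test (T2) on the elements $X^g$, for which it is condition 2.
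\end{proof}

In contrast to the weakly Krull case, condition 2 may involve only a part of $G$.

\begin{example}
Let $S=\{(0,0)\}\cup(\N\times\Q)$, so that $G=\Z\times\Q$, and let $\q=\N\times\Q$. Since $(0,1)\in(S:\q)\setminus S$, the ideal $\q$ is the only maximal $t$-ideal of $S$, and $S_\q=S$. An element $g=(a,b)$ satisfies $\Z g\cap S\neq\{0\}$ only if $a\neq0$, and then $g\in nG$ only if $n\mid a$. By Corollary \ref{cor:tchar}, $K[S]$ has finite $t$-character for every field $K$, although its localization $K[G]$ does not.
\end{example}

\end{document}
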